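# Unions Cost an Additive Term: The Sharp Prophet Inequality for Unions of Set Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of $k$ downward-closed set systems admits an $\alpha$-competitive prophet inequality. Zhang and Zhang showed that their union admits an $O(\alpha\cdot\log k/\log\log k)$-competitive one. We prove that the optimal ratio is
$$(1+o(1))\Big(\alpha+\frac{\ln k}{\ln\ln k}\Big)\qquad\text{as }\alpha+k\to\infty,$$
whatever the relation between $\alpha$ and $k$. The product becomes a sum, and both leading constants are sharp. The main tool is a new transport inequality that bounds the upper deviations of the prophet's value in terms of the best online value.

## 1. Introduction

### 1.1 The problem

We use the model of [ZZ26]. Items $i\in[n]$ have independent, nonnegative, integrable values $v_i$ with known distributions. A *system* is a downward-closed family $\mathcal F\subseteq 2^{[n]}$ containing $\emptyset$. At each step an adversary, who has seen the history, chooses an unseen item, and its value is revealed. The algorithm accepts or rejects the item irrevocably, keeping the accepted set in $\mathcal F$. Write
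$$Z_{\mathcal F}(v)=\max_{S\in\mathcal F}\sum_{i\in S}v_i,\qquad \mathrm{opt}(\mathcal F)=\mathbb E\,Z_{\mathcal F}(v).$$

Let $\mathrm{val}(\mathcal F)$ be the largest expected reward that an online algorithm can guarantee against every adversary. It is attained by backward induction on the pair (accepted set, unseen set).

Call $\mathcal F$ *$\alpha$-easy* if $\mathrm{opt}(\mathcal F)\le\alpha\cdot\mathrm{val}(\mathcal F)$ for all distributions. Define
$$\rho(\alpha,k)=\text{the least }\beta\text{ such that every union }\mathcal F_1\cup\dots\cup\mathcal F_k\text{ of }\alpha\text{-easy systems is }\beta\text{-easy}.$$

### 1.2 Previous results

To our knowledge, the best previous upper bound is the main theorem of Zhang and Zhang [ZZ26]:
$$\rho(\alpha,k)=O(\alpha\cdot\log k/\log\log k).$$
The disjoint-blocks example of Babaioff, Immorlica and Kleinberg [BIK07] gives $\rho(1,k)=\Omega(\log k/\log\log k)$. These bounds determine the order of $\rho$ for constant $\alpha$. They leave open the order when both parameters grow, and the leading constant even for $\alpha=1$.

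A related line of work bounds the ratio for arbitrary systems in terms of $n$. After results of Rubinstein [Rub16] and Rubinstein and Singla [RS26], Zhang [Zha26] showed that this ratio is $\Theta(\log^2 n/\log\log n)$. In our problem $n$ is unrestricted.

### 1.3 New results

All implicit constants in this paper are absolute.

**Theorem 1 (sharp ratio).** Let $\alpha\ge1$, $k\ge3$ and $s=\alpha+\ln k/\ln\ln k$. Then $\rho(\alpha,k)=\Theta(s)$. Moreover, as $s\to\infty$,
$$\rho(\alpha,k)=\Big(1\pm O\Big(\frac{\ln\ln s}{\ln s}\Big)\Big)\Big(\alpha+\frac{\ln k}{\ln\ln k}\Big).$$

Here are three consequences.

- For $\alpha\approx\ln k/\ln\ln k$, the guarantee improves from $O(\alpha^2)$ to $(2+o(1))\alpha$.
- The optimal ratio for systems with $k$ maximal sets is $(1+o(1))\ln k/\ln\ln k$. (For $\alpha=1$ our lower bound uses such a system.)
- An intersection of $q$ matroids is $(4q-2)$-easy [KW12]. A union of $k$ such systems therefore has ratio $O(q+\log k/\log\log k)$, in place of $O(q\log k/\log\log k)$.

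The upper bound follows from a finer statement in which the coefficient of $\alpha$ is exactly one.

**Theorem 2 (additive loss).** Let $\alpha\ge1$ and $k\ge2$. Put $H=\ln k$, $T=\ln(2+\alpha+H)$ and $\ell=\ln(H/T)$. Then
$$\rho(\alpha,k)\le\alpha+\begin{cases}O\big(\sqrt{HT}\big)&\text{if }\ell\le30,\\[4pt] \Big(1+O\Big(\dfrac{\ln \ell}{\ell}\Big)\Big)\dfrac{H}{\ell}&\text{if }\ell>30.\end{cases}$$

For example, the union of two $\alpha$-easy systems is $\big(\alpha+O(\sqrt{\ln(2\alpha)})\big)$-easy.

We also analyze a very simple algorithm, which already has the sharp constant for every fixed $\alpha$.

**Proposition 3 (explicit rule).** For all $\alpha\ge1$ and $k\ge1$, either a single-item threshold rule or the given algorithm for one subsystem achieves ratio
$$1+\inf_{\lambda>0}\frac{\ln k+\alpha(e^\lambda-1)}{\lambda}.$$

At $\alpha=\ln k/\ln\ln k$, this expression has order $\ln k/\ln\ln\ln k$. So Proposition 3 does not give even the correct order in Theorem 1.

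### 1.4 Method and credit

Scale so that $\mathrm{val}(\mathcal F)=1$ and truncate the values at $1$. Truncating and then applying concentration is the approach of [Rub16, ZZ26]. Standard concentration treats a subsystem's optimum like a Poisson variable of mean $\alpha$, and this gives Proposition 3.

The new point is that a system with a small online value has a much more concentrated optimum. We condition on which subsystem is best for the prophet, which costs relative entropy at most $\ln k$ on average. We then reveal the values in a random order. By a coupling of Marton [Mar96], the prophet's gain from the conditioning comes from values that have become more likely than they were originally. At each moment these values form a sparse instance, and on sparse instances online algorithms do well. Since the online value is $1$, the gain must be small.

The random order is used only in the analysis, and items still arrive adversarially. Revealing random coordinates to control entropy is familiar from the pinning, or correlation rounding, method [Mon08, RT12]. Our rule for sparse instances is a variant of the binary-value arguments of [Rub16, Zha26], with the expected number of active items in place of $n$.

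## 2. Preliminaries

Items in no feasible set are irrelevant, so we assume that every singleton belongs to $\mathcal F$. It need not belong to each subsystem. If $\mathcal G\subseteq\mathcal F$, then $\mathrm{val}(\mathcal G)\le\mathrm{val}(\mathcal F)$. We ignore the trivial case in which all values are almost surely zero.

**Large values.** The following threshold argument is classical [SC84].

**Lemma 4.** Let $\tau$ be the solution of $\tau=\sum_i\mathbb E(v_i-\tau)^+$. Accepting only the first item with $v_i>\tau$ earns at least $\tau$ in expectation. Moreover, for every $L\ge\tau$,
$$\mathrm{opt}(\mathcal F)\le L+\mathbb E\,Z_{\mathcal F}(v\wedge L),$$
where $v\wedge L$ is the coordinatewise minimum.

*Proof.* In every order, the reward is at least
$$\tau\,\mathbf 1\{\max_i v_i>\tau\}+\sum_i(v_i-\tau)^+\,\mathbf 1\{v_l\le\tau\text{ for all }l\ne i\}.$$
With $q=\Pr[\max_i v_i\le\tau]$, the expectation is at least $(1-q)\tau+q\tau=\tau$. For the second claim, use $Z_{\mathcal F}(v)\le Z_{\mathcal F}(v\wedge L)+\sum_i(v_i-L)^+$. The last sum has mean at most $\tau\le L$. ∎

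**Self-bounding functions.** We use the following theorem of Boucheron, Lugosi and Massart ([BLM00]; see also [BLM13, Theorem 6.12]). Let $Z\ge0$ be a function of independent variables. Suppose there are functions $Z^{(i)}$, not depending on the $i$th variable, with $0\le Z-Z^{(i)}\le1$ and $\sum_i(Z-Z^{(i)})\le Z$. Then $\ln\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le(e^\lambda-\lambda-1)\mathbb EZ$ for $\lambda\ge0$.

This applies to $Z_{\mathcal G}(y)$ for any system $\mathcal G$ and independent $y_i\in[0,1]$. Indeed, fix an optimal set. Setting $y_i$ to zero lowers the optimum by at most $y_i$ if $i$ is in that set, and by nothing otherwise. Hence
$$\ln\mathbb E\,e^{\lambda Z_{\mathcal G}(y)}\le(e^\lambda-1)\,\mathbb E\,Z_{\mathcal G}(y).\tag{1}$$

**Relative entropy.** For laws $Q\ll P$ on a finite set, let $\mathrm{KL}(Q\|P)=\sum_zQ(z)\ln\frac{Q(z)}{P(z)}$. Jensen's inequality gives, for every function $f$,
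$$\mathbb E_Qf\le \mathrm{KL}(Q\|P)+\ln\mathbb E_Pe^f.\tag{2}$$
If $P$ is a product law, $X\sim Q$, and $R,B$ are disjoint sets of coordinates, the chain rule states that
$$\mathbb E\,\mathrm{KL}\big(Q_B(\cdot\mid X_R)\,\|\,P_B\big)=\mathrm{KL}(Q_{R\cup B}\|P_{R\cup B})-\mathrm{KL}(Q_R\|P_R).\tag{3}$$
Subscripts denote marginals. In particular, $0\le\mathrm{KL}(Q_R\|P_R)\le\mathrm{KL}(Q\|P)$.

We also need Marton's inequality
$$\sum_{z:Q(z)>0}Q(z)\Big[\Big(1-\frac{P(z)}{Q(z)}\Big)^+\Big]^2\le2\,\mathrm{KL}(Q\|P).\tag{4}$$
To prove it, put $r=P/Q$ on the support of $Q$. Since $\mathbb E_Qr\le1$, we have $\mathrm{KL}(Q\|P)\ge\mathbb E_Q[r-1-\ln r]$. The integrand is nonnegative, and it is at least $(1-r)^2/2$ when $r\le1$.

## 3. Proof of Proposition 3

Let $\mathcal F=\bigcup_j\mathcal F_j$ with each $\mathcal F_j$ $\alpha$-easy. Choose $j^*$ maximizing $\mathrm{opt}(\mathcal F_j)$. If $\tau\ge\mathrm{opt}(\mathcal F_{j^*})/\alpha$, run the rule of Lemma 4. Otherwise run the given algorithm for $\mathcal F_{j^*}$.

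The expected reward is at least $L=\max\{\tau,\mathrm{opt}(\mathcal F_{j^*})/\alpha\}$. Scale so that $L=1$, and put $y=v\wedge1$. Then $\mathbb EZ_{\mathcal F_j}(y)\le\alpha$ for every $j$. By Jensen's inequality and (1),
$$\lambda\,\mathbb E\max_jZ_{\mathcal F_j}(y)\le\ln\sum_j\mathbb Ee^{\lambda Z_{\mathcal F_j}(y)}\le\ln k+\alpha(e^\lambda-1).\tag{5}$$
Since $Z_{\mathcal F}=\max_jZ_{\mathcal F_j}$, Lemma 4 completes the proof. ∎

## 4. Sparse instances

**Standing normalization for Sections 4–6.** Scale the values so that $\mathrm{val}(\mathcal F)=1$. Put
$$x_i=\frac{\lfloor n\min(v_i,1)\rfloor}{n}.$$
Let $P=P_1\otimes\dots\otimes P_n$ be the law of $x$, which has finite support. Lemma 4 gives $\tau\le1$, and rounding loses at most $1$ in total. Therefore
$$\mathrm{opt}(\mathcal F)\le2+\mathbb E\,Z_{\mathcal F}(x).\tag{6}$$

In this section and the next, fix a system $\mathcal G\subseteq\mathcal F$ and write $Z=Z_{\mathcal G}$. For $I\subseteq[n]$, let $\mathrm{rk}(I)$ be the largest size of a subset of $I$ belonging to $\mathcal G$.

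**Lemma 5.** Suppose each item $i$ is declared *active* or not as a function of $v_i$. Suppose every active item has value at least $a\in(0,1]$, and the set $I$ of active items satisfies $\mathbb E|I|\le M$. Then
$$\mathbb E\,\mathrm{rk}(I)\le\min\Big\{M,\ \frac{5\ln(e+M)}{a}\Big\}.$$

*Proof.* The first bound is trivial. For the second, let $p_i=\Pr[i\in I]$. For disjoint sets $A$ (accepted) and $U$ (unseen), define
$$\Phi(A,U)=\sum_{J\subseteq U:\ A\cup J\in\mathcal G}\ \prod_{i\in J}p_i .$$
This is at least $1$ if $A\in\mathcal G$, and is $0$ otherwise.

Consider the following online *counting rule*, with $\theta=1/(e+M)$. When $i\in U$ arrives, compute
$$r=\frac{\Phi(A\cup\{i\},\,U\setminus\{i\})}{\Phi(A,\,U\setminus\{i\})}.$$
Accept $i$ if and only if it is active and $r\ge\theta$. Downward closure gives $r\le1$. Acceptance requires $r>0$, so the accepted set stays in $\mathcal G$.

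Splitting the sum according to whether $i\in J$ gives
$$\Phi(A,U)=(1+p_ir)\,\Phi(A,U\setminus\{i\}).$$
Thus in this step $\ln\Phi$ decreases by $\ln(1+p_ir)$, and by a further $\ln(1/r)$ if $i$ is accepted. Condition on the history and on the adversary's choice of $i$.

- If $r<\theta$, the decrease is at most $\theta p_i$.
- If $r\ge\theta$, the item is accepted with probability $p_i$, and the expected decrease is at most $p_i(1+\ln(1/\theta))$.

At the end $\Phi=1$. Let $u$ be the expected number of accepted items. Summing over the steps shows that, against every adversary,
$$\ln\Phi(\emptyset,[n])\le\theta M+u\,(1+\ln(1/\theta))\le1+2u\ln(e+M).$$
The rule earns at least $au$, and $\mathrm{val}(\mathcal G)\le1$. So the infimum of $u$ over adversaries is at most $1/a$. Hence $\ln\Phi(\emptyset,[n])\le3\ln(e+M)/a$.

Finally, $\Phi(\emptyset,[n])$ is the expected number of subsets of $I$ that belong to $\mathcal G$. It is therefore at least $\mathbb E\,2^{\mathrm{rk}(I)}\ge2^{\mathbb E\,\mathrm{rk}(I)}$. The lemma follows because $3/\ln2<5$. ∎

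Define
$$g(V)=140\,\min\{\sqrt V,\ \ln^2(e+V)\},\qquad V\ge0.$$
Both functions in the minimum are concave and nondecreasing, so $g$ is too.

**Lemma 6.** Let $d_1,\dots,d_n$ be fixed functions with values in $[0,1]$, and put $V=\sum_i\mathbb E\,d_i(x_i)^2$. Then
$$\mathbb E\,Z\big(x_1d_1(x_1),\dots,x_nd_n(x_n)\big)\le g(V).$$

*Proof.* Assume $V>0$, since otherwise both sides vanish. For $a,b\in(0,1)$ put $I_{a,b}=\{i:x_i>a,\ d_i(x_i)>b\}$. For every $S\in\mathcal G$,
$$\sum_{i\in S}x_id_i(x_i)=\int_0^1\!\!\int_0^1|S\cap I_{a,b}|\,da\,db\le\int_0^1\!\!\int_0^1\mathrm{rk}(I_{a,b})\,da\,db .$$

Markov's inequality gives $\mathbb E|I_{a,b}|\le M:=V/b^2$. Apply Lemma 5, using its first bound for $a\le1/(e+M)$ and its second bound for larger $a$:
$$\int_0^1\mathbb E\,\mathrm{rk}(I_{a,b})\,da\le\frac M{e+M}+5\ln^2(e+M)\le6\ln^2(e+M).$$
This integral is also at most $M$. So the expectation in the lemma is at most
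$$G(V):=\int_0^1\min\{V/b^2,\ 6\ln^2(e+V/b^2)\}\,db .$$

We have $\ln(e+V/b^2)\le(1+2\ln(1/b))\ln(e+V)$ and $\int_0^1(1+2\ln(1/b))^2\,db=13$. Hence $G(V)\le78\ln^2(e+V)$. Substituting $b=z\sqrt V$ also gives
$$G(V)\le\sqrt V\Big(G(1)+\int_1^\infty z^{-2}\,dz\Big)\le\big(78\ln^2(e+1)+1\big)\sqrt V\le140\sqrt V.\qquad∎$$

## 5. The transport inequality

For parameters $\lambda,\eta,T>0$, define
$$\Psi(h)=\frac{1+\eta}{\lambda}\Big(h+\frac{e^\lambda}{\eta}\,T\,g\Big(\frac{2h}{T}\Big)\Big).$$
This function is concave and nondecreasing in $h\ge0$.

**Theorem 7.** Under the standing normalization, for every law $Q\ll P$ and all $\lambda,\eta,T>0$,
$$(1-e^{-T})\,\mathbb E_QZ\le\mathbb E_PZ+\Psi\big(\mathrm{KL}(Q\|P)\big).$$

For comparison, (1) and (2) give $\mathbb E_QZ\le\big(\mathrm{KL}(Q\|P)+(e^\lambda-1)\mathbb E_PZ\big)/\lambda$. In Theorem 7 the factor $e^\lambda$ no longer multiplies $\mathbb E_PZ$, so we can take $\lambda$ much larger.

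*Proof.* Let $X\sim Q$ and $h=\mathrm{KL}(Q\|P)$. Let $S=S(X)\in\mathcal G$ be an optimal set for $X$, with ties broken by a fixed rule.

For $R\subseteq[n]$ and $i\notin R$, let $Q_i^R$ be the conditional law of $X_i$ given $X_R$. Define
$$d_i^R(z)=\Big(1-\frac{P_i(z)}{Q_i^R(z)}\Big)^+,\qquad D_i^R=d_i^R(X_i),$$
with $d_i^R(z)=0$ when $Q_i^R(z)=0$. The function $d_i^R$ takes values in $[0,1]$ and depends on $X$ only through $X_R$.

**Step 1: Marton's coupling.** Fix an ordering of $[n]$, and let $R_i$ be the set of predecessors of $i$. We claim that
$$\mathbb E_QZ-\mathbb E_PZ\le\mathbb E\sum_{i\in S}X_iD_i^{R_i}\tag{7}$$
and
$$\mathbb E\sum_{i}\big(D_i^{R_i}\big)^2\le2h.\tag{8}$$

Given $X$, construct $W$ with independent randomness in each coordinate. With probability $1-D_i^{R_i}$, set $W_i=X_i$. Otherwise draw $W_i$ from the law proportional to $(P_i-Q_i^{R_i})^+$.

The vector $W_{R_i}$ is a function of $X_{R_i}$ and independent randomness. So, given $(X_{R_i},W_{R_i})$, the variable $X_i$ still has law $Q_i^{R_i}$. The conditional probability of redrawing is
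$$\sum_z\big(Q_i^{R_i}(z)-P_i(z)\big)^+=\sum_z\big(P_i(z)-Q_i^{R_i}(z)\big)^+.$$
The conditional law of $W_i$ is therefore $\min(P_i,Q_i^{R_i})+(P_i-Q_i^{R_i})^+=P_i$. Hence $W\sim P$. Since $S$ is feasible and $W\ge0$,
$$\mathbb E_PZ=\mathbb EZ(W)\ge\mathbb E\sum_{i\in S}W_i\ge\mathbb E\sum_{i\in S}X_i\big(1-D_i^{R_i}\big).$$
This proves (7). For (8), apply (4) to each pair $(Q_i^{R_i},P_i)$, take expectations, and sum using (3).

**Step 2: a random order and sliding windows.** Give the items independent exponential clocks $\xi_i$ of mean $1$, independent of $X$, and order the items by their clocks. Inequalities (7) and (8) remain true after averaging over this order. Put
$$R(t)=\{i:\xi_i\le t\},\qquad B(t)=\{i:t<\xi_i\le t+\eta\},\qquad\kappa=1-e^{-\eta}.$$
For any nonnegative function $f(i,R,X)$, defined for $i\notin R$, we have
$$\kappa\;\mathbb E\sum_{i:\ \xi_i\le T}f(i,R_i,X)=\int_0^T\mathbb E\sum_{i\in B(t)}f(i,R(t),X)\,dt.\tag{9}$$
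Indeed, $\xi_i$ is independent of $X$ and of the other clocks, it has density $e^{-t}$, and $\Pr[i\in B(t)]=\kappa e^{-t}$. So item $i$ contributes
$$\kappa\int_0^Te^{-t}\,\mathbb Ef\big(i,R(t)\setminus\{i\},X\big)\,dt$$
to each side.

In (7), the items with $\xi_i>T$ contribute at most $\mathbb E\sum_{i\in S}X_i\mathbf 1\{\xi_i>T\}=e^{-T}\,\mathbb E_QZ$. Applying (9) to the remaining items gives
$$(1-e^{-T})\,\mathbb E_QZ-\mathbb E_PZ\le\frac1\kappa\int_0^T\mathbb E\sum_{i\in S\cap B(t)}X_iD_i^{R(t)}\,dt.\tag{10}$$

**Step 3: one window.** Fix $t$. Condition on $R=R(t)$, on $B=B(t)$ and on $X_R$, and write $\mathbb E_t$ for this conditional expectation. The functions $d_i^R$ for $i\in B$ are now fixed, and $X_B$ has law $Q_B(\cdot\mid X_R)$. Define
$$Y(z)=\max_{S'\in\mathcal G}\sum_{i\in S'\cap B}z_i\,d_i^R(z_i),$$
$$K_t=\mathrm{KL}\big(Q_B(\cdot\mid X_R)\,\|\,P_B\big),\qquad V_t=\sum_{i\in B}\sum_zP_i(z)\,d_i^R(z)^2 .$$

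Apply Lemma 6 with $d_i=d_i^R$ for $i\in B$ and $d_i=0$ otherwise. It gives $\mathbb E_{P_B}Y\le g(V_t)$. Under $P_B$, the weights $z_id_i^R(z_i)$ are independent and lie in $[0,1]$. So (1) gives $\ln\mathbb E_{P_B}e^{\lambda Y}\le e^\lambda g(V_t)$. By (2),
$$\mathbb E_t\sum_{i\in S\cap B}X_iD_i^R\le\mathbb E_t\,Y(X_B)\le\frac{K_t+e^\lambda g(V_t)}{\lambda}.\tag{11}$$
This step does not require the coordinates of $X_B$ to be independent.

**Step 4: summing over windows.** Let $\varphi(t)=\mathbb E\,\mathrm{KL}(Q_{R(t)}\|P_{R(t)})$, which lies in $[0,h]$. By (3), $\mathbb EK_t=\varphi(t+\eta)-\varphi(t)$. Therefore
$$\int_0^T\mathbb EK_t\,dt=\int_T^{T+\eta}\varphi(t)\,dt-\int_0^\eta\varphi(t)\,dt\le\eta h.\tag{12}$$

Next, $d_i^R(z)>0$ only where $P_i(z)<Q_i^R(z)$. Thus $V_t\le\mathbb E_t\sum_{i\in B(t)}\big(D_i^{R(t)}\big)^2$. By (9) and (8), $\int_0^T\mathbb EV_t\,dt\le2\kappa h\le2h$. Since $g$ is concave and nondecreasing, Jensen's inequality gives
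$$\int_0^T\mathbb E\,g(V_t)\,dt\le T\,g(2h/T).\tag{13}$$

By (11)–(13), the right side of (10) is at most
$$\frac{\eta h+e^\lambda\,T\,g(2h/T)}{\kappa\lambda}.$$
Since $e^\eta\ge1+\eta$, we have $\kappa\ge\eta/(1+\eta)$. So this is at most $\Psi(h)$. ∎

## 6. The upper bounds

### Proof of Theorem 2

Let $\mathcal F=\bigcup_{j\le k}\mathcal F_j$ with each $\mathcal F_j$ $\alpha$-easy, and keep the standing normalization. For every $j$,
$$\mathbb EZ_{\mathcal F_j}(x)\le\mathrm{opt}(\mathcal F_j)\le\alpha\,\mathrm{val}(\mathcal F_j)\le\alpha.$$
Put $m=\mathbb EZ_{\mathcal F}(x)$ and $T=\ln(2+\alpha+H)$. The calculation (5), with $x$ in place of $y$ and $\lambda=1$, gives $m\le H+(e-1)\alpha$. Hence $e^{-T}m\le2$.

Let $J$ be the least index maximizing $Z_{\mathcal F_j}(x)$, and let $\pi_j=\Pr[J=j]$. For each $j$ with $\pi_j>0$, let $Q^j$ be the law of $x$ given $J=j$. Since $J$ is a function of $x$,
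$$\mathrm{KL}(Q^j\|P)=\ln\frac1{\pi_j},\qquad\sum_j\pi_j\ln\frac1{\pi_j}\le H,\qquad m=\sum_j\pi_j\,\mathbb E_{Q^j}Z_{\mathcal F_j}.$$

Apply Theorem 7 to each pair $(\mathcal F_j,Q^j)$ and average with weights $\pi_j$. As $\Psi$ is concave and nondecreasing, $(1-e^{-T})m\le\alpha+\Psi(H)$. Together with (6), this shows that for all $\lambda,\eta>0$,
$$\rho(\alpha,k)\le\alpha+4+\frac{1+\eta}{\lambda}\Big(H+\frac{e^\lambda}{\eta}\,T\,g\Big(\frac{2H}T\Big)\Big).\tag{14}$$

It remains to choose the parameters. Note that $T\ge1$, $H\ge\ln2$ and $H=e^\ell T$.

*Case $\ell\le30$.* Take $\lambda=\eta=1$ and use $g(V)\le140\sqrt V$. The excess over $\alpha$ in (14) is $O(1+H+\sqrt{HT})$. This is $O(\sqrt{HT})$ because $H\le e^{30}T$.

*Case $\ell>30$.* Take $\eta=1/\ell$ and $\lambda=\ell-4\ln\ell\ge\ell/2$. Since $g(2e^\ell)=O(\ell^2)$,
$$\frac{e^\lambda}{\eta}\,T\,g(2e^\ell)=\frac{e^\ell T}{\ell^3}\cdot O(\ell^2)=O(H/\ell).$$
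The excess over $\alpha$ is thus at most
$$4+\frac{(1+O(1/\ell))\,H}{\ell-4\ln\ell}=\Big(1+O\Big(\frac{\ln\ell}{\ell}\Big)\Big)\frac H\ell.$$
The constant $4$ is absorbed because $H\ge e^\ell$. ∎

### Proof of the upper bound in Theorem 1

Recall that $s=\alpha+H/\ln H$. If $s$ is bounded, so are $\alpha$ and $k$, and Proposition 3 gives $1\le\rho(\alpha,k)=O(1)$. So assume that $s$ is large.

If $\alpha\ge H^2$, then in either case of Theorem 2,
$$\rho(\alpha,k)\le\alpha+O\big(H+\sqrt{HT}\big)\le\alpha+O(\sqrt\alpha)\le s+O(\sqrt s).$$

If $\alpha<H^2$, then $H$ is large, $\ln s=\Theta(\ln H)$ and $1\le T=O(\ln H)$. So $\ell=\ln H-O(\ln\ln H)$, and Theorem 2 gives
$$\rho(\alpha,k)\le\alpha+\Big(1+O\Big(\frac{\ln\ln H}{\ln H}\Big)\Big)\frac H{\ln H}\le\Big(1+O\Big(\frac{\ln\ln s}{\ln s}\Big)\Big)s.\qquad∎$$

## 7. Proof of the lower bound in Theorem 1

We use the disjoint-blocks example of [BIK07] and group its blocks into $k$ subsystems. Proposition 3 will certify that each subsystem is $\alpha$-easy for *all* distributions.

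**The subsystems.** Let $\mathcal B_{N,r}$ be the system with $N$ disjoint blocks of $r$ items, in which a set is feasible if it lies within one block. It is a union of $N$ power sets, each of which is $1$-easy. Choose
$$N=\begin{cases}1&\text{if }\alpha<e,\\ \lfloor(\alpha/e)^{\alpha-1}\rfloor&\text{if }\alpha\ge e.\end{cases}$$

Then $\mathcal B_{N,r}$ is $\alpha$-easy for every $r$. This is clear if $\alpha<e$. Otherwise, apply Proposition 3 to the $N$ power sets with $\lambda=\ln\alpha$. The ratio is at most
$$1+\frac{\ln N+\alpha-1}{\ln\alpha}\le1+\frac{(\alpha-1)(\ln\alpha-1)+\alpha-1}{\ln\alpha}=\alpha.$$
So, with $K=Nk$, the system $\mathcal B_{K,r}$ is a union of $k$ systems that are $\alpha$-easy.

**The number of blocks.** We have $\ln N\ge\alpha\ln\alpha-O(\alpha)$. Put $b=H/\ln H$. If $H\ge e$, then $b\ln b\le H$, and only finitely many $k\ge3$ have $H<e$. Thus $H\ge b\ln b-O(1)$. By convexity, $\alpha\ln\alpha+b\ln b\ge s\ln(s/2)$. Therefore
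$$\ln K=\ln N+H\ge s\ln s-O(s).\tag{15}$$

**The values.** Let $s$ be large, and set
$$\varepsilon=\frac1{\ln s},\qquad r=\Big\lfloor s\Big(1-\frac{2\ln\ln s}{\ln s}\Big)\Big\rfloor .$$
Each item independently has value $1$ with probability $\varepsilon/r$, and value $0$ otherwise.

Once an online algorithm first accepts an item of value $1$, it is confined to that item's block. The unseen items of the block have expected total value at most $\varepsilon$. Hence $\mathrm{val}(\mathcal B_{K,r})\le1+\varepsilon$, in every arrival order.

The prophet earns $r$ if some block consists entirely of ones. This fails with probability at most $\exp(-K(\varepsilon/r)^r)$. Now
$$r\ln(r/\varepsilon)\le s\Big(1-\frac{2\ln\ln s}{\ln s}\Big)(\ln s+\ln\ln s)\le s\ln s-s\ln\ln s.$$
By (15), $K(\varepsilon/r)^r\ge\exp(s\ln\ln s-O(s))\ge s$ for large $s$. Consequently
$$\rho(\alpha,k)\ge\frac{r\,(1-e^{-s})}{1+\varepsilon}\ge\Big(1-O\Big(\frac{\ln\ln s}{\ln s}\Big)\Big)s.$$
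This completes the proof of Theorem 1. ∎

## 8. Remarks

**Hypotheses.** The upper bounds use $\mathrm{opt}(\mathcal F_j)\le\alpha\,\mathrm{val}(\mathcal F_j)$ only for the given distributions. The lower bound uses subsystems that are $\alpha$-easy for all distributions, and it holds with i.i.d. binary values in any arrival order. So Theorem 1 holds whether the hypothesis is read per instance or for all distributions.

**Algorithms.** The optimal online algorithm attains our upper bounds. In fact, the proof uses $\mathrm{val}(\mathcal F)=1$ only to bound the guarantees of three kinds of rules:

1. the threshold rule of Lemma 4;
2. the given algorithms for the subsystems;
3. the counting rules of Lemma 5, each run on a single subsystem.

The same bounds therefore hold with $\mathrm{val}(\mathcal F)$ replaced by the supremum of these guarantees. In the worst case, it is thus asymptotically optimal either to take one item or to commit to one subsystem in advance. We make no claim about running time.

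**An open question.** Theorem 1 determines $\rho$ to first order in every regime. We do not know whether the dependence on $\ln\alpha$ in the second-order term of Theorem 2 is necessary. In particular, is $\rho(\alpha,2)\le\alpha+O(1)$?
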